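\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Ghosts from a separating hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $X$ is a metric space in which infinite distances are permitted, and $B(x;R)$ is the closed ball of radius $R$ about $x$. The space has \emph{bounded geometry} if $N_R=\sup_x|B(x;R)|$ is finite for every $R>0$. We identify a bounded operator $T$ on $\ell^2(X)$ with its matrix $T_{xy}=\langle\delta_x,T\delta_y\rangle$, and follow the notation of \cite{RW}.

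\begin{definition}
A matrix has \emph{propagation at most $R$} if its $(x,y)$ entry vanishes whenever $d(x,y)>R$. The bounded operators with this property form a space $\C_R[X]$. The \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of $\bigcup_{R<\infty}\C_R[X]$.
\end{definition}

\begin{definition} (Yu)
A \emph{ghost} is an element $T$ of $C^*_u(X)$ such that, for each $\epsilon>0$, only finitely many entries satisfy $|T_{xy}|\geq\epsilon$.
\end{definition}

Compact operators are ghosts. Roe and Willett \cite[Theorem 1.3]{RW} showed that the existence of any others is decided by Yu's property~A \cite{Yu}. The purpose of this note is to give a short, self-contained proof of their theorem.

\begin{theorem}[Roe--Willett]\label{main}
Let $X$ have bounded geometry. Then $C^*_u(X)$ contains a non-compact ghost if and only if $X$ does not have property~A.
\end{theorem}

The substance is the construction of the ghost. The proofs known to us begin by exchanging property A for another condition. In \cite{RW} this is the operator norm localization property (ONL) of \cite{CTWY}. The exchange is a theorem of Sako \cite{Sako}, proved by perturbing a completely bounded map on an operator system to a completely positive one. A finite union theorem and a decomposition into annuli are then needed before the ghost can be built. Alternatively, one can use Elek's theorem \cite{Elek} that uniform local amenability implies property A, extract a weak expander, and apply a Cheeger inequality as in \cite[Section 3]{RW}. This route is laid out by Fu, Li and Zhang \cite[Section 2]{FLZ}.

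We use none of these results. Property A asks that two convex sets of kernels meet. When they do not, a separating hyperplane is given by a matrix, and after a diagonal rescaling the positive part of that matrix is essentially one block of a ghost. The only tools are Tychonoff's theorem, separation of convex sets in finite dimensions, and the functional calculus. From \cite{RW} we retain two ideas: the ghost is a function of a block diagonal operator, and its entries are estimated by compressing to a ball.

Section 2 recalls property A and the easy half of the theorem. Section 3 contains the one estimate we need, and Section 4 constructs the ghost. In Section 5 we note that Sako's implication follows from the same argument, and that the construction does not use bounded geometry.

\section{Kernels and property A}

For us a \emph{positive definite kernel} on a set $Y$ is a symmetric function $k\colon Y\times Y\to\R$ whose finite principal submatrices are positive semidefinite.

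\begin{definition}\label{propA}
An \emph{$(R,\epsilon,S)$-kernel} on $Y\subseteq X$ is a positive definite kernel $k$ on $Y$, of propagation at most $S$, such that
\begin{equation}\label{near}
|k(x,y)-1|\leq\epsilon\quad\text{whenever } d(x,y)\leq R.
\end{equation}
The space $X$ has \emph{property A} if for all $R,\epsilon>0$ it carries an $(R,\epsilon,S)$-kernel for some finite $S$.
\end{definition}

This is \cite[Definition 2.1]{RW} up to normalization: dividing $k$ by $1+\epsilon$ puts the values in \eqref{near} into $[1-2\epsilon,1]$, and a complex kernel may be replaced by its real part. For the standard comparison with Yu's original formulation, see \cite[Proposition 3.2]{Tu}.

One half of Theorem~\ref{main} is \cite[Proposition 11.43]{Roe}. We include the usual proof for completeness.

\begin{proposition}\label{easy}
If $X$ has bounded geometry and property A, then every ghost is compact.
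\end{proposition}

\begin{proof}
The Schur test gives
\begin{equation}\label{schur}
\|T\|\leq N_R\sup_{x,y}|T_{xy}|\qquad(T\in\C_R[X]).
\end{equation}
For each $n\geq1$ choose an $(n,1/n,S_n)$-kernel $k_n$ on $X$, and let $M_n$ be entrywise multiplication by $k_n$. Write $k_n(x,y)=\langle\zeta_x,\zeta_y\rangle$ for vectors $\zeta_x$ in a Hilbert space, and put $V\delta_x=\delta_x\otimes\zeta_x$. Then $M_n(T)=V^*(T\otimes1)V$, so $\|M_n\|\leq2$. By \eqref{schur}, $M_n(T)\to T$ in norm for $T$ of finite propagation, and hence for all $T\in C^*_u(X)$. If $T$ is a ghost, then $M_n(T)$ is a ghost of finite propagation, so by \eqref{schur} it is a norm limit of its finite truncations. Thus $T$ is compact.
\end{proof}

\section{Small entries from local negativity}

To see what to look for, take the Laplacian $\Delta$ of a large graph in an expander sequence. For a fixed small $\kappa>0$, the quadratic form of $\kappa-\Delta$ is negative on vectors of small support, although the constant function is an eigenvector with eigenvalue $\kappa$. We isolate the first of these features.

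\begin{definition}
A bounded operator $T$ on $\ell^2(X)$ is \emph{$S$-locally negative} if it is self-adjoint and $\langle\xi,T\xi\rangle\leq0$ whenever $\diam(\Supp(\xi))\leq S$.
\end{definition}

Let $T_+$ denote the positive part of a self-adjoint operator $T$, obtained by applying the function $t_+=\max(t,0)$. A \emph{contraction} is an operator of norm at most one.

\begin{lemma}\label{small}
Let $n\geq1$ be an integer, and let $T\in\C_R[X]$ be a $2nR$-locally negative contraction. Then $\|T_+\delta_x\|\leq1/n$ for all $x\in X$.
\end{lemma}

\begin{proof}
Put $A=1+T\geq0$, and let $P$ be the projection onto $\ell^2(B(x;nR))$. Local negativity gives $0\leq PAP\leq1$. The vectors $A^j\delta_x$ with $0\leq j\leq n$ are supported in $B(x;nR)$, so $A^n\delta_x=(PAP)^n\delta_x$. Since $0\leq nt_+\leq(1+t)^n$ on $[-1,1]$, the spectral theorem yields
\[
n\|T_+\delta_x\|\leq\|A^n\delta_x\|=\|(PAP)^n\delta_x\|\leq1.\qedhere
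\]
\end{proof}

\begin{remark}
In \cite{RW} the compression to a ball is applied to a polynomial approximating a cutoff function. Deng and Tian \cite[Section 3]{DT} apply it to powers of a random walk operator.
\end{remark}

\section{Ghosts if property A fails}

An operator $T$ is \emph{supported on} $B\subseteq X$ if its entries vanish outside $B\times B$. It is \emph{finitely supported} if $B$ can be taken finite.

\begin{lemma}\label{separate}
If $X$ does not have property A, then there are $R,\epsilon>0$ with the following property. For every $S>0$, some finitely supported, $S$-locally negative contraction $T\in\C_R[X]$ has an eigenvalue $\lambda\geq\epsilon$.
\end{lemma}

\begin{proof}
Choose $R$ and $\epsilon$ for which Definition~\ref{propA} fails, and fix $S$. Some finite $Y\subseteq X$ carries no $(R,\epsilon,S)$-kernel. Indeed, such kernels are bounded by $1+\epsilon$, by Cauchy--Schwarz. If every finite subset carried one, then by Tychonoff's theorem the net of their extensions by zero would have a pointwise cluster point, and this would be an $(R,\epsilon,S)$-kernel on $X$.

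Give the real symmetric $Y$-by-$Y$ matrices the inner product $a\cdot k=\sum_{x,y}a(x,y)k(x,y)$. Let $C$ be the cone of positive definite kernels on $Y$ of propagation at most $S$, and let $U$ be the set of symmetric matrices satisfying \eqref{near}. These sets are non-empty, convex and disjoint, so there is a symmetric $a\neq0$ with $\sup_{k\in C}a\cdot k\leq\inf_{u\in U}a\cdot u$. As $C$ is a cone, the supremum is zero:
\begin{equation}\label{hyperplane}
a\cdot k\leq0\leq a\cdot u\qquad(k\in C,\ u\in U).
\end{equation}
The entries of $u\in U$ with $d(x,y)>R$ are unconstrained, so $a$ has propagation at most $R$. Taking $u(x,y)=1-\epsilon\sgn a(x,y)$ gives
\begin{equation}\label{mass}
\sum_{x,y}a(x,y)\geq\epsilon\sum_{x,y}|a(x,y)|.
\end{equation}

Let $B\subseteq Y$ index the non-zero rows of $a$. For $x,y\in B$ put
\[
w(x)=\Big(\sum_{z}|a(x,z)|\Big)^{1/2},\qquad
T_{xy}=\frac{a(x,y)}{w(x)w(y)},
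\]
and extend $w$ and $T$ by zero. Then $T$ is a finitely supported self-adjoint element of $\C_R[X]$. Given $\xi\in\ell^2(X)$, let $\eta=\xi/w$ on $B$ and $\eta=0$ on $Y\setminus B$, so that
\[
\langle\xi,T\xi\rangle=a\cdot k_\eta,\quad\text{where }
k_\eta(x,y)=\operatorname{Re}\big(\overline{\eta(x)}\eta(y)\big).
\]
The remaining assertions can be read off from this identity.
\begin{enumerate}[(a)]
\item Since $|k_\eta(x,y)|\leq\frac12(|\eta(x)|^2+|\eta(y)|^2)$ and $a$ is symmetric, we have $|\langle\xi,T\xi\rangle|\leq\sum_{x\in B}w(x)^2|\eta(x)|^2\leq\|\xi\|^2$. So $T$ is a contraction.
\item If $\diam(\Supp(\xi))\leq S$, then $k_\eta\in C$. So $T$ is $S$-locally negative, by \eqref{hyperplane}.
\item For $\xi=w$, inequality \eqref{mass} reads $\langle w,Tw\rangle\geq\epsilon\|w\|^2$. As $w\neq0$, the largest eigenvalue of $T$ is at least $\epsilon$.\qedhere
\end{enumerate}
\end{proof}

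\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{easy}, we may suppose that $X$ does not have property A. Take $R$ and $\epsilon$ from Lemma~\ref{separate}. We choose inductively disjoint finite sets $B_1,B_2,\dots$ and contractions $T_n\in\C_R[X]$ such that $T_n$ is supported on $B_n$, is $2nR$-locally negative, and has an eigenvalue at least $\epsilon/2$.

At step $n$, let $F=\bigcup_{j<n}B_j$ and let $Q$ be the projection onto $\ell^2(X\setminus F)$. Pick an integer $m\geq\max(n,4|F|^{1/2}/\epsilon^2)$. Let $T$ be given by Lemma~\ref{separate} for $S=2mR$, and let $v$ be a unit eigenvector with eigenvalue $\lambda\geq\epsilon$. As $T_+v=\lambda v$, Lemma~\ref{small} shows that
\[
\epsilon|v(x)|\leq|\langle T_+\delta_x,v\rangle|\leq1/m\qquad(x\in X).
\]
Hence $\|v-Qv\|\leq|F|^{1/2}/(m\epsilon)\leq\epsilon/4$, and
\[
\langle v,QTQv\rangle\geq\langle v,Tv\rangle-2\|v-Qv\|\geq\epsilon/2.
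\]
Since $Q$ does not enlarge supports, $T_n=QTQ$ is a $2nR$-locally negative contraction in $\C_R[X]$. It is supported on a finite set $B_n$ disjoint from $F$, so the step is complete.

Now $H=\bigoplus_nT_n$, extended by zero to $\ell^2(X)$, is a self-adjoint contraction in $\C_R[X]$. Therefore
\[
H_+=\bigoplus_n(T_n)_+
\]
belongs to $C^*_u(X)$. Its $n$th block is a finite matrix whose entries have modulus at most $1/n$, by Lemma~\ref{small}, so $H_+$ is a ghost. Every block has norm at least $\epsilon/2$, so $H_+$ is not compact.
\end{proof}

\begin{remark}
Convex duality is a familiar source of obstructions in coarse geometry. Ostrovskii \cite{Ostrovskii} and Tessera \cite{Tessera} used it for coarse embeddability, and Bell and Nag\'orko \cite{BN} study property A through linear programming duality. The passage from $a$ to $T$ is the usual normalization of the adjacency matrix of a weighted graph. Its role here is to turn the $\ell^1$ inequality \eqref{mass} into a spectral one, with no dependence on $Y$ or $S$.
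\end{remark}

\section{Further remarks}

\subsection{Operator norm localization}
In the form used in \cite{RW}, ONL says that for all $R\geq0$ and $c\in(0,1)$ there is $S>0$ such that every $A\in\C_R[X]$ satisfies $\|A\xi\|\geq c\|A\|$ for some unit vector $\xi$ with $\diam(\Supp(\xi))\leq S$. The implication on which the original proof of Theorem~\ref{main} depends is now a by-product.

\begin{corollary}[Sako \cite{Sako}]
A bounded geometry space with ONL has property A.
\end{corollary}

\begin{proof}
Suppose that property A fails, and take $R$ and $\epsilon$ from Lemma~\ref{separate}. Given $S$, let $T$ be the operator which that lemma provides for $S+2R$. Then $A=1+T$ lies in $\C_R[X]$ and $\|A\|\geq1+\epsilon$. Let $\xi$ be a unit vector with $\diam(\Supp(\xi))\leq S$, and let $P$ be the projection associated to the closed $R$-neighborhood of its support. Then $0\leq PAP\leq1$, so
\[
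\|A\xi\|=\|PAP\xi\|\leq1\leq\|A\|/(1+\epsilon).
\]
Thus ONL fails for any $c$ with $1/(1+\epsilon)<c<1$.
\end{proof}

\subsection{More general spaces}
Bounded geometry was used in the proof of Theorem~\ref{main} only through Proposition~\ref{easy}. Sections 3 and 4 therefore produce a positive non-compact ghost on any metric space, locally finite or not, that fails the kernel condition of Definition~\ref{propA}.

\begin{thebibliography}{99}

\bibitem{BN}
G.~C. Bell and A.~Nag\'orko, \emph{Property A and duality in linear programming}, arXiv:2109.04891.

\bibitem{CTWY}
X.~Chen, R.~Tessera, X.~Wang, and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem{DT}
J.~Deng and G.~Tian, \emph{Property A and the identification of the maximal and reduced uniform Roe algebras}, arXiv:2611.20074.

\bibitem{Elek}
G.~Elek, \emph{Uniform local amenability implies Property A}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2573--2577.

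\bibitem{FLZ}
B.~Fu, K.~Li, and J.~Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{Ostrovskii}
M.~I. Ostrovskii, \emph{Coarse embeddability into Banach spaces}, Topology Proc. \textbf{33} (2009), 163--183.

\bibitem{Roe}
J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series, vol.~31, American Mathematical Society, 2003.

\bibitem{RW}
J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014), 1674--1684; arXiv:1303.6532.

\bibitem{Sako}
H.~Sako, \emph{Property A and the operator norm localization property for discrete metric spaces}, J. Reine Angew. Math. \textbf{690} (2014), 207--216.

\bibitem{Tessera}
R.~Tessera, \emph{Coarse embeddings into a Hilbert space, Haagerup property and Poincar\'e inequalities}, J. Topol. Anal. \textbf{1} (2009), 87--100.

\bibitem{Tu}
J.-L. Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France \textbf{129} (2001), 115--139.

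\bibitem{Yu}
G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
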